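\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\title{Rational distances and rational areas in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem D22 in Guy's collection asks whether there are simplices of every dimension all of whose faces have rational content, and whether such tetrahedra approximate every tetrahedron. We answer both questions in the negative, using the Bombieri--Lang conjecture over $\Q$, of which a proof has just been announced. More precisely, we show that a large set whose triangles all have rational sides and area lies on a line with at most four exceptions, or on a circle with at most three, and that ``large'' does not depend on the ambient dimension. We also show that every rational distance set in $\R^d$ lies on a curve of degree bounded in terms of $d$, which answers a question of Desai.
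\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the analogues of Heron triangles in higher dimension. A simplex is called \emph{Heronian} if all its faces have rational content: its edges have rational length, its triangles have rational area, and so on. In \cite[Problem D22]{Guy} it is asked whether Heronian simplices exist in any number of dimensions, and whether every tetrahedron can be approximated by Heronian ones.

We shall only need lengths and areas. Let us call a subset of a Euclidean space \emph{Heronian} if all its distances, and the areas of all its (possibly degenerate) triangles, are rational.

\smallskip

In dimension $2$ there is no difficulty, since Heron triangles are dense among all triangles. In dimension $3$ several infinite families of Heronian tetrahedra are known; see \cite{Buch,CM}. We are not aware of any Heronian simplex of dimension $4$.

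\smallskip

\noindent{\tt Example.} The points $(0,0,0)$, $(153,0,0)$, $(153,104,0)$, $(153,104,672)$ span a Heronian tetrahedron. Its faces are right triangles, and its three remaining edges have lengths $185$, $680$, $697$.

\smallskip

Lines and circles contain infinite Heronian sets. Our main result says that every large Heronian set is essentially of this kind. Like the other results stated in this introduction, it rests on the Bombieri--Lang conjecture in the following form.

\begin{itemize}
\item[(BL)] \emph{The rational points of a positive-dimensional variety of general type over $\Q$ are not Zariski-dense.}
\end{itemize}

A proof of (BL) is announced in the very recent preprint \cite[Theorem C]{OAI}. We take the statement as quoted in \cite[Theorem 2.1 and Corollary 2.2]{Desai}, and we have not checked that proof. No other unpublished result is used. A cautious reader may read our theorems as consequences of (BL); to our knowledge they are new in that form too.

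\begin{thm}\label{T.main}
There is an absolute constant $N$ with the following property. Let $S$ be a Heronian set with more than $N$ points, in a Euclidean space of any dimension. Then all but at most four points of $S$ lie on a line, or all but at most three lie on a circle.
\end{thm}

A line contains at most two vertices of a simplex, and a circle at most three. Hence the first question has a negative answer:

\begin{cor}\label{C.simplex}
There is no Heronian simplex of dimension $\ge\max(N,6)$.
\end{cor}

The numbers four and three are optimal. Huff's infinite rational distance sets with four points off a line (see \cite{SdZ}) have rational coordinates, hence are Heronian, and the same holds for their images under inversion at one of the four points. On the other hand, our proof gives no value for $N$, so it does not decide the case of dimension $4$.

The second question is answered by the following easier result, which is also a step in the proof of Theorem \ref{T.main}.

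\begin{thm}\label{T.tetra}
There is a non-zero homogeneous polynomial with integer coefficients which vanishes at the six distances of every Heronian set of four points. In particular, Heronian tetrahedra are nowhere dense among all tetrahedra.
\end{thm}

Let us compare this with what is known when only the distances are required to be rational. In the plane, Solymosi and de Zeeuw \cite{SdZ} proved that lines and circles are the only irreducible curves containing an infinite rational distance set. Tao \cite{Tao} and Shaffaf \cite{Sha} deduced from (BL) that such a set is never Zariski-dense, by lifting it to a surface of general type. Ascher, Braune and Turchet \cite{ABT} made this uniform, and their theorem contains the planar case of Theorem \ref{T.main}.

In higher dimension the areas cannot be dropped from Theorem \ref{T.main}: Qiu \cite{Qiu} has constructed infinite rational distance sets in affine general position in every $\R^d$. His sets lie on curves. Desai \cite{Desai} deduced from (BL) that a rational distance set in $\R^d$ lies on a hypersurface, and left open whether it lies on finitely many curves \cite[Remark 7.3]{Desai}. We prove this in a uniform version.

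\begin{thm}\label{T.curve}
For every $d$ there is a number $D(d)$ such that each subset of $\R^d$ with rational distances lies on an algebraic curve, possibly reducible, of degree at most $D(d)$.
\end{thm}

There are two obstacles to applying (BL) to simplices. The varieties involved have unbounded dimension, and (BL) says nothing about the points on their exceptional subvarieties. Qiu's sets show that the second obstacle is a real one. We proceed as follows.

\begin{enumerate}
\item The variety of tetrahedra with rational edges and areas is of general type (section \ref{S.four}).
\item An infinite compositum of covers taken from a bounded family dominates a variety of general type (section \ref{S.covers}). This already gives Theorem \ref{T.curve} (section \ref{S.dist}).
\item If the distances are the values of a rational function on the square of a curve, and all areas are identically rational, then Ptolemy's relation holds (section \ref{S.curve}).
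\item By Ramsey's theorem together with (1) and (2), arbitrarily large Heronian sets produce a function as in (3) (section \ref{S.many}).
\end{enumerate}

The geometric statements in (1), (2) and (3) do not depend on (BL).

\section{Preliminary considerations}\label{S.prelim}

Fields have characteristic zero and varieties are geometrically irreducible. ``Dense'' refers to the Zariski topology, and ``general'' means outside a proper closed subset. Varieties of general type are understood to have positive dimension. We recall that an irreducible algebraic set with dense rational points is geometrically irreducible.

\medskip

{\tt Heron and Ptolemy}. We put
\[
H(x,y,z)=-\prod_{\varepsilon,\delta=\pm1}(x+\varepsilon y+\delta z)=4x^2y^2-(x^2+y^2-z^2)^2 .
\]
This symmetric polynomial is sixteen times the squared area of a triangle with sides $x,y,z$. Given $d_{ij}$ for $1\le i<j\le4$, we let $\Delta(d_{ij})$ be the determinant of the symmetric $4\times4$ matrix with zero diagonal and entries $d_{ij}^2$. One has $\Delta=-H(d_{12}d_{34},d_{13}d_{24},d_{14}d_{23})$. So, by Ptolemy's theorem, $\Delta$ vanishes at the distances of four distinct points of a Euclidean space if and only if they lie on a line or a circle.

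\medskip

{\tt Fibered powers}. We shall use three known results.

\begin{itemize}
\item[(A1)] Given a smooth projective family of varieties of general type over an irreducible base, some fibered power of it dominates a variety of general type \cite{Ab1}.
\item[(A2)] If a variety over a field $K$ dominates a variety of general type over an extension of $K$, then it does so over $K$ \cite{Ab2}.
\item[(U)] (BL) implies that there is a bound $\beta$ for the number of rational points on any curve of genus $2$ over $\Q$ \cite{CHM}.
\end{itemize}

\smallskip

{\tt The field $F$}. Throughout, $F$ is the ultrapower of $\Q$ with respect to a fixed non-principal ultrafilter on the positive integers. By {\L}o\'s's theorem, $\Q$ is algebraically closed in $F$; in particular $3$ is not a square in $F$. The next lemma is the uniformity argument of \cite{CHM,AV} in this language.

\begin{lem}\label{L.F}
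A variety over $F$ with dense $F$-points dominates no variety of general type over $\overline F$.
\end{lem}

\begin{proof}
Otherwise, by (A2), there is a smooth projective variety $W/F$ of general type with dense $F$-points. It comes from a smooth projective family $\mathcal W\to V$ over $\Q$, with $\Q(V)\subset F$. By (A1), (A2) and (BL), some fibered power $\mathcal W^n_V$ has a non-empty open subset without $\Q$-points, hence without $F$-points. This open set induces a non-empty open subset of $W^n$, contradicting the density of $W(F)^n$.
\end{proof}

Let $k$ be algebraically closed. We say that an extension $M/k$ \emph{has no subfield of general type} if it contains the function field of no $k$-variety of general type.

\begin{lem}\label{L.M}
Let $F'$ be any ultrapower of $F$. Then $F'\otimes_F\overline F$ is a field, and as an extension of $\overline F$ it has no subfield of general type.
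\end{lem}

\begin{proof}
It is a field because $F$ is algebraically closed in $F'$. A finitely generated subextension $F(X)\subset F'$ gives an $F'$-point of $X$ lying on no proper closed subset defined over $F$. The $F$-points representing it are therefore dense, and Lemma \ref{L.F} applies.
\end{proof}

{\tt Canonical forms}. A rational form of top degree on a smooth complex projective variety is regular if it is square-integrable. We shall check integrability by a criterion which is obtained by blowing up the intersections of an arrangement (see \cite{Mus}). Let $\ell_j$ be linear forms defining distinct hyperplanes, and let $g$ be a polynomial. Then $|g|^2/\prod|\ell_j|$ is locally integrable away from the origin, provided that
\begin{equation}\label{E.klt}
\mu<2\rho+2\operatorname{ord}_\Lambda g
\end{equation}
for every non-zero intersection $\Lambda$ of some of the hyperplanes. Here $\rho$ is the codimension of $\Lambda$, and $\mu$ is the number of hyperplanes containing it.

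\section{Heronian sets of four points}\label{S.four}

In this section we prove Theorem \ref{T.tetra}. Denote the pairs of opposite edges of a tetrahedron by $a,a'$, by $b,b'$ and by $c,c'$. Let $Y\to\PP_5$ be the finite cover defined by
\[
w_1^2=H(a,b,c),\quad w_2^2=H(a,b',c'),\quad w_3^2=H(a',b,c'),\quad w_4^2=H(a',b',c),
\]
where the $w_i$ have weight $2$. The right-hand sides involve sixteen distinct linear forms, four for each face, so $Y$ is geometrically irreducible. Heronian sets of four points give rational points of $Y$. By (BL), it suffices to prove the following.

\begin{prop}
The variety $Y$ is of general type.
\end{prop}

\begin{proof}
Call a line through the origin of $\C^6$ \emph{exceptional} if on it the edges of one face vanish and the other three edges agree up to sign. We claim that $\mu<2\rho$ for every non-zero intersection $\Lambda$ of our hyperplanes, apart from the exceptional lines, for which $(\rho,\mu)=(5,10)$.

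Note that any three of the sixteen forms are independent. This is clear if they belong to one face. Otherwise one of them involves an edge that the other two do not.

Suppose first that the edges of some face vanish on $\Lambda$, and let $x,y,z$ be the other edges. The twelve remaining forms reduce, up to sign, to $x\pm y$, $y\pm z$, $z\pm x$, each taken twice. A plane annihilates at most one of these six forms. A line annihilates at most three, and exactly three only if it is exceptional. So $\mu\le4,6,8$ for $\rho=3,4,5$, apart from the exceptional lines.

Suppose now that no face vanishes on $\Lambda$. Then each face contributes at most $2$ to $\mu$. If $\mu\le5$, the claim follows from the independence of any three forms. If $\mu\ge6$, two faces contribute $2$ each. Their forms have rank at least $3$ and omit one edge, which occurs in all forms of the other two faces. Hence $\rho\ge4$, which settles $\mu=6,7$. If $\mu=8$, then in each face exactly one edge vanishes and the other two agree up to sign. Thus two opposite edges vanish, the other four agree up to sign, and $\rho=5$. The claim is proved.

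Let $\Omega$ be the standard $5$-form of weight $6$ on $\PP_5$. For $g$ of weight $2$, consider the rational canonical form
\[
\omega_g=\frac{g\,\Omega}{w_1w_2w_3w_4}
\]
on a smooth model of $Y$. Take as coordinates $p_1,\dots,p_6$ the forms $a\pm a'$, $b\pm b'$, $c\pm c'$, with $p_1=a+a'$. The five quadrics $q_i=p_i^2-p_6^2$ vanish on the exceptional lines, so the $\omega_{q_i}$ are regular by \eqref{E.klt}. The form $\omega_{w_1}=\Omega/(w_2w_3w_4)$ is regular too: it involves only three faces, and at most eight of their hyperplanes contain a given exceptional line.

The $q_i$ are algebraically independent and are killed by the derivation $\sum p_i^{-1}\partial/\partial p_i$. This derivation does not kill $H(a,b,c)$, because the result has a pole along $p_1=0$. Hence $q_1,\dots,q_5,w_1$ are algebraically independent, and the canonical map has an image of dimension $5$.
\end{proof}

\section{Covers depending on a parameter}\label{S.covers}

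Let $k$ be algebraically closed, and let $M/k$ have no subfield of general type. For a $k$-variety $T$ we write $\overline{k(T)}M$ for the fraction field of $\overline{k(T)}\otimes_kM$. We prove a Hilbert irreducibility statement for $M$, in which the parameters are specialized in $k$.

\begin{prop}\label{P.hilb}
Let $T,X$ be $k$-varieties with $k(X)\subset M$, and let $P\in k(T\times X)[y]$ be monic and irreducible over $\overline{k(T)}M$. Suppose that the specialization $P_t\in k(X)[y]$ has a root $y_t\in M$ for all $t$ in a dense set $\Theta\subset T(k)$. Then $\deg P=1$.
\end{prop}

Suppose not, and take a counterexample with $r=\dim X$ minimal. Clearly $r\ge1$. We are free to shrink $T$, so we take it affine, with an \'etale map $\tau:T\to\A^n$. We take $X$ smooth and projective. We shall repeatedly use the fact that geometric irreducibility of fibers is a constructible property.

Let $Z\to T\times X$ be the normalization in $k(T\times X)[y]/(P)$. By purity, its branch locus is a divisor. After shrinking $T$, each component of this divisor either has the form $T\times V$ or dominates both factors. Let $B$ be the union of the components of the second kind. Let
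\[
G=\sum_\alpha g_\alpha\tau^\alpha\in k(X)[\tau_1,\dots,\tau_n]
\]
be a square-free equation for the image of $B$ in $\A^n_{k(X)}$, with one coefficient equal to $1$ (so $G=1$ if $B$ is empty). It does not depend on the model $X$. We distinguish two cases, according to the transcendence degree of the field $k(g_\alpha)$ generated by its coefficients.

\subsection{The degenerate case}
Suppose that this transcendence degree is less than $r$. Let $E$ be the algebraic closure of $k(g_\alpha)$ inside $\overline M$. Remove from $X$ the divisors $V$ and the poles of the $g_\alpha$. Then $E\,k(X)$ is the function field of a component $X_E$ of the geometric generic fiber of the map $(g_\alpha)$.

For general $t$, the value $G(\tau(t))$ is a non-zero element of $E$, so $Z_t$ is \'etale over $X_E$. The fundamental group of $X_E$ is topologically finitely generated. Hence the fields $E\,k(X)(y_t)$, for general $t\in\Theta$, are finite in number, and we may assume that they all coincide. Fix $t_0\in\Theta$ and put
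\[
k(X')=k(X)(y_{t_0})\subset M,\qquad k(W)=E\cap k(X').
\]
Then $\dim W<r$, the extension $k(X')/k(W)$ is regular, and $P_t$ has a root in $E\,k(X')$ for every $t\in\Theta$.

Consider the field $K=k(T\times X')[y]/(P)$. If $k(T\times W)$ were algebraically closed in $K$, a model of $K$ would have geometrically irreducible general fibers over $T\times W$. Then $P_t$ would be irreducible over $E\,k(X')$ for general $t$, which is false. So some $z\in K$ has a minimal polynomial $Q$ of degree at least $2$ over $k(T\times W)$.

By regularity, $Q$ stays irreducible over $k(T\times X')$. It stays irreducible over $\overline{k(T)}M$, because this field is linearly disjoint from $K$ over $k(T\times X')$. Writing $z$ as a polynomial in $y$ and substituting $y_t$, we see that $Q_t$ has a root in $M$ for general $t\in\Theta$. This contradicts the minimality of $r$.

\subsection{The non-degenerate case}
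Suppose now that $k(g_\alpha)$ has transcendence degree $r$. For $(t_1,\dots,t_m)\in T^m$ consider the $k(X)$-algebra
\begin{equation}\label{E.tensor}
k(X)[y_1,\dots,y_m]/(P_{t_1}(y_1),\dots,P_{t_m}(y_m)).
\end{equation}
Over any given finite extension of $k(X)$ inside $M$, the polynomial $P_t$ is irreducible for general $t$. Choosing the $t_i\in\Theta$ one after the other, we obtain a dense set of $m$-tuples for which \eqref{E.tensor} is a field that embeds in $M$. In particular \eqref{E.tensor} is a field at the geometric generic point of $T^m$. We shall show that this field is of general type for a suitable $m$. The same then holds for general $m$-tuples, which is a contradiction.

Our varieties are defined over a countable algebraically closed field $k_0$, which we embed in $\C$. From now on we work over $\C$, and ``generic'' means generic over $k_0$.

\smallskip

{\tt The branch divisors}. Choose the model $X$ so that $(g_\alpha)$ defines a morphism to a projective space. Then no point of $X$ lies on all the divisors $B_t$. Consequently:

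\begin{itemize}
\item[(a)] for a generic tuple $(t_1,\dots,t_{r+1})$, the divisors $B_{t_i}$ have no common point.
\end{itemize}

On the other hand, let $B^\circ$ be any dense open subset of $B$. We claim that:

\begin{itemize}
\item[(b)] for some generic tuple $(t_1,\dots,t_r)$ there is $x\in X$ such that $(t_i,x)\in B^\circ$ for all $i$, and the functions $G(\tau(t_i))$ are local coordinates at $x$.
\end{itemize}

Indeed, take a general $x$, and a tangent vector $v$ at $x$ which kills $G(\tau(t))$ whenever $(t,x)\in B^\circ$. Then $\sum v(g_\alpha)\tau^\alpha$ vanishes on the zero set of the square-free polynomial $\sum g_\alpha(x)\tau^\alpha$. By degrees it is a constant multiple of that polynomial, and the constant is $0$ because some $g_\alpha$ equals $1$. Since the $dg_\alpha$ span the cotangent space at $x$, we get $v=0$. This gives a tuple with the required property. The property is open in the complex topology, so the tuple can be taken generic.

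\smallskip

{\tt Differentiating in the parameter}. Let $\widetilde Z$ be a resolution of $Z$, with projection $\pi:\widetilde Z\to X$. We may assume that it is smooth and projective over $T$, with fibers $Y_t$. Let $J$ be the Jacobian divisor of $\widetilde Z\to T\times X$, and let $R$ be the part of $J$ lying over $B$. For generic $t$ we have $0\le R_t\le K_{Y_t/X}$, and $R_t$ lies over $B_t$.

Choose an effective ample divisor $L$ on $X$ and a function $f\in H^0(\widetilde Z,\pi^*L)$ which generates the function field of $Z$ over that of $T\times X$. Let $\partial$ be a constant vector field in the coordinates $\tau$, such that $\partial G$ vanishes identically on no component of $B$. We lift it to a rational vector field on $\widetilde Z$. We claim that
\begin{equation}\label{E.der}
\partial^jf\in H^0(\widetilde Z,\pi^*L+2jR)\qquad\text{for all } j\ge0 .
\end{equation}
By Cramer's rule the poles of $\partial$ are bounded by $J$, and $\partial$ kills the local equations of $L$. This gives \eqref{E.der} with $J$ in place of $R$. Moreover, outside the preimage of $B$ the field $\partial$ is regular on $Z$ in codimension one. This is clear at \'etale points, and over a general point of $T\times V$ the cover just extracts a root of an equation of $V$, which $\partial$ kills. As $Z$ is normal, $\partial^jf$ is a regular section of $\pi^*L$ outside the preimage of $B$. This proves \eqref{E.der}.

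Above a general point of a component of $B$ there is a point of $Z$ where the cover has the local form $\rho^e=G$, with $e\ge2$. Since $f$ is a primitive element, we have there $f=f_0+\rho^l\cdot(\text{unit})$, where $f_0$ is holomorphic on the base and $e\nmid l$. For $i\neq0$, the derivative of $\rho^i\cdot(\text{unit})$ is $\rho^{i-e}\cdot(\text{unit})$. So there are $j_0$ and a dense open set $B^\circ\subset B$ such that, at some point above each point of $B^\circ$,
\begin{equation}\label{E.pole}
\partial^jf=\rho^{\,l-je}\cdot(\text{unit})\qquad\text{for all } j>j_0 .
\end{equation}

\smallskip

{\tt End of the proof of Proposition \ref{P.hilb}}. For a generic $m$-tuple, let $Y$ be a smooth projective model of \eqref{E.tensor} with morphisms to all the $Y_{t_i}$. Write $R_i$ for the pull-back of $R_{t_i}$, and again $L$ for the pull-back of $L$.

First let $m=r$, with the tuple as in (b). By \eqref{E.der}, the products
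\[
\prod_{i=1}^r(\partial^{j_i}f)|_{Y_{t_i}},\qquad j_0<j_1,\dots,j_r\le j,
\]
are sections of $rL+2j(R_1+\dots+R_r)$. Above $x$, the fiber product of the $Z_{t_i}$ over $X$ has a smooth point with local coordinates $\rho_1,\dots,\rho_r$. This point lies on the component birational to $Y$, since no other component dominates $X$. By \eqref{E.pole}, our products are there distinct monomials in the $\rho_i$ times units. So these $(j-j_0)^r$ sections are linearly independent, and $R_1+\dots+R_r$ is big.

Hence $q(R_1+\dots+R_r)-L$ is linearly equivalent to an effective divisor, for some $q\ge1$. The same $q$ works for all generic $r$-tuples, as they are conjugate under $\operatorname{Aut}(\C/k_0)$.

Now let $m=rs$. We have $K_{Y/X}\ge R_i$ for each $i$, and by (a) a prime divisor occurs in at most $r$ of the $R_i$. Therefore $rK_{Y/X}\ge R_1+\dots+R_m$. Grouping the indices into $s$ blocks of $r$, we find that $qrK_Y$ is linearly equivalent to the pull-back of $qrK_X+sL$ plus an effective divisor. For large $s$ this is big.\qed

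\subsection{Two consequences}

\begin{cor}\label{C.finite}
Let $x_1,\dots,x_r\in M$ be algebraically independent over $k$. Let $y_1,y_2,\ldots\in M$ satisfy equations $P_j(x_1,\dots,x_r,y_j)=0$, where the $P_j$ are non-zero polynomials over $k$ of bounded total degree. Then the $y_j$ generate a finite extension of $k(x_1,\dots,x_r)$.
\end{cor}

\begin{proof}
Otherwise we may assume that each finite extension contains $y_j$ for only finitely many $j$. View the $P_j$ as points of an affine space. Passing to a subsequence, we may assume that every infinite subsequence has the same closure $T$, which is then irreducible.

Factor the generic polynomial of this family over $\overline{k(T)}M$. Its monic irreducible factors are defined over $k(T'\times X)$, for some finite cover $T'\to T$ and some finitely generated $k(X)\subset M$ containing the $x_i$. Lift the points $P_j$ to $T'$. For infinitely many $j$, the element $y_j$ is a root of the specialization of one and the same factor. This factor is linear by Proposition \ref{P.hilb}. So these $y_j$ lie in the algebraic closure of $k(x_1,\dots,x_r)$ in $k(X)$, which is a finite extension. This is a contradiction.
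\end{proof}

\begin{cor}\label{C.square}
Let $X_1,\dots,X_n$ be varieties over $F$, and let $A_i\subset X_i(F)$ be dense. Let $f\in F(X_1\times\dots\times X_n)^*$ take square values at all points of $A_1\times\dots\times A_n$ outside a proper closed subset. Then $f=g^2f_1\cdots f_n$, with $g\in F(X_1\times\dots\times X_n)$ and $f_i\in F(X_i)$.
\end{cor}

\begin{proof}
Put $k=\overline F$, $X=X_n$ and $T=X_1\times\dots\times X_{n-1}$. Take an ultrafilter on $A_n$ containing the traces of all non-empty open sets, and let $F'$ be the corresponding ultrapower of $F$. Then $F(X)\subset F'$, and $f(t,\cdot)$ is a square in $F'$ for general $t\in A_1\times\dots\times A_{n-1}$.

Let $M$ be the algebraic closure of $k(X)$ in $F'\otimes_Fk$. By Lemma \ref{L.M} and Proposition \ref{P.hilb}, applied to $y^2-f$, the function $f$ is a square in $\overline{k(T)}\;\overline{k(X)}$. The Galois group of this field over $k(T\times X)$ is the product of the absolute Galois groups of $k(T)$ and $k(X)$. By Kummer theory, $f$ is a square times a function on $T$ times a function on $X$, over $k$.

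It follows that $f(t,x)f(t,x_0)f(t_0,x)$ is a square over $k$, for general $t_0\in T(F)$ and $x_0\in A_n$. Hence it is a constant times a square over $F$. We conclude by induction on $n$, applied to $f(\cdot,x_0)$.
\end{proof}

\section{Rational distances in $\R^d$. Proof of Theorem \ref{T.curve}}\label{S.dist}

Suppose that for every $n$ there is a rational distance set $S_n\subset\R^d$ lying on no curve of degree at most $n$. We may assume $0\in S_n$, so that all scalar products of points of $S_n$ are rational. Choose in $S_n$ a basis of its span, and complete it by an orthonormal basis of the orthogonal complement. In these coordinates $S_n\subset\Q^d$, and the squared length is a positive definite rational quadratic form.

Passing to the ultraproduct, we obtain a set $S\subset F^d$ and an anisotropic quadratic form $q$ over $F$, such that $q(x-y)$ is a square for all $x,y\in S$.

Suppose that the Zariski closure of $S$ has dimension at most $1$. Its finitely many equations then give, for infinitely many $n$, equations of bounded degree for an algebraic set of dimension at most $1$ containing $S_n$. By B\'ezout's theorem this contradicts the choice of $S_n$.

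So the closure has a component $X$ of dimension at least $2$, in which $S\cap X$ is dense. By Corollary \ref{C.square}, we have $q(x-y)=g^2f_1(x)f_2(y)$ on $X\times X$. Take a smooth point $a\in X(F)$ at which $f_1$ and $f_2$ are units. The initial form of $q(x-y)$ at $(a,a)$ must then be a constant times a square. But this initial form is $q(u-v)$, with $u,v\in T_aX$. Since $q$ is anisotropic, its rank is $\dim X\ge2$, a contradiction.\qed

\section{Heronian functions on a curve}\label{S.curve}

In this section we suppose that the distances are given by one rational function. We assume neither that this function is symmetric, nor that it comes from a space of finite dimension.

\begin{prop}\label{P.curve}
Let $C$ be a smooth projective curve over $F$, and let $\varphi\in F(C\times C)^*$. Suppose that
\[
\HH(s,t,u)=H(\varphi(s,t),\varphi(s,u),\varphi(t,u))
\]
is a square (possibly zero) in $F(C^3)$. Then $\Delta(\varphi(t_i,t_j))$ vanishes identically on $C^4$.
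\end{prop}

\begin{proof}
{\tt The function $\varphi$ vanishes on the diagonal}. Let $m$ be its order along the diagonal. If $m=0$, then $\HH$ is regular at the generic point of the curve $s=t=u$, and so is its square root. Thus $3\varphi(t,t)^4$ is a square in $F(C)$. Then $3$ is a square in $F$, which is false.

From now on we work over $\overline F$. Suppose $m=-n<0$. Use a local parameter at a general point $p\in C$, and put $x=t-s$, $y=u-t$, $z=x+y$. Up to a constant, the initial form of the square $(xyz)^{4n}\HH$ at $(p,p,p)$ is
\[
\prod_{\varepsilon,\delta=\pm1}(y^nz^n+\varepsilon x^nz^n+\delta x^ny^n).
\]
Set $x=1$. The four factors become polynomials in $y$ of degree $2n$, whose roots are those of $1+\varepsilon y^{-n}+\delta(1+y)^{-n}$. No two of them have a common root. Since their product is a square, each has a multiple root.

At a multiple root we have $\varepsilon y^{-n-1}=-\delta(1+y)^{-n-1}=:\lambda$, and $1+\lambda y-\lambda(1+y)=0$. So $\lambda=1$, and both $y$ and $1+y$ are roots of unity. Hence $y$ is a primitive cube root of unity. This leaves two values for four coprime factors, a contradiction. Thus $m\ge1$.

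\smallskip

{\tt The poles of $\varphi$ are fibers of the two projections}. Otherwise, let $(s,p)$ be a general point of a polar component dominating both factors. The function $\varphi(s,\cdot)$ has a pole at $p$, so it equals $x^{-n}$ for some formal parameter $x$ at $p$ and some $n\ge1$. Let $x,y$ be the resulting coordinates at $(p,p)$. As $p$ is general, $\varphi=(y-x)^m\cdot(\text{unit})$ there. In $\overline F[[x,y]]$ we have
\[
(xy)^{4n}\HH(s,\cdot,\cdot)=-\prod_{\varepsilon,\delta=\pm1}(y^n+\varepsilon x^n+\delta x^ny^n\varphi).
\]
Each factor has the square-free initial form $y^n+\varepsilon x^n$. So it is a square-free non-unit, and factors with different $\varepsilon$ are coprime. The two factors with $\varepsilon=1$ are coprime as well, since a common divisor would divide both $x^n+y^n$ and $x^ny^n(y-x)^m$. Hence the product is not a square, a contradiction.

\smallskip

{\tt The configuration is planar}. Fix a general $s$ and put $f=\varphi(s,\cdot)$. Consider
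\[
E_\pm(t,u)=\frac{f(t)^2+f(u)^2-\varphi(t,u)^2\pm\sqrt{-\HH(s,t,u)}}{2f(t)f(u)} .
\]
These are rational functions on $C\times C$; they stand for $e^{\pm i\theta}$, where $\theta$ is the angle at $s$. We have $E_+E_-=1$, and by the previous step the poles of $E_++E_-$ are fibers. So the divisor of $E_+$ consists of fibers, and $E_+=\alpha(t)\alpha'(u)$ for some functions $\alpha,\alpha'$ on $C$.

On the diagonal $E_++E_-=2$, whence $\alpha'=1/\alpha$. Putting $\xi=f\alpha$ and $\eta=f/\alpha$, we obtain
\begin{equation}\label{E.iso}
\varphi(t,u)^2=(\xi(t)-\xi(u))(\eta(t)-\eta(u)).
\end{equation}
This is the squared distance of the plane in the coordinates $x\pm iy$, the form in which it is studied in \cite{CTZ}.

\smallskip

{\tt Conclusion}. Neither $\xi$ nor $\eta$ is constant. The zero divisors of the two factors in \eqref{E.iso} are reduced and contain no fiber, while their poles are fibers. As the product is a square, the two zero divisors coincide. So $\xi$ and $\eta$ have the same general fibers, and $\eta$ is a M\"obius transform of $\xi$.

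Therefore $\varphi(t,u)^2=h(t)h(u)(\xi(t)-\xi(u))^2$ for some function $h$ on $C$. Every matrix with entries $h(t_i)h(t_j)(\xi(t_i)-\xi(t_j))^2$ has rank at most $3$, and so $\Delta=0$.
\end{proof}

\section{Heronian sets of many points}\label{S.many}

The main step towards Theorem \ref{T.main} is the following statement, which already bounds the dimension of Heronian simplices.

\begin{prop}\label{P.four}
Every sufficiently large Heronian set, in a Euclidean space of any dimension, contains four points on a line or on a circle.
\end{prop}

We argue by contradiction, assuming that there are arbitrarily large counterexamples.

\subsection{A homogeneous configuration}
We use the usual construction of indiscernibles. Enumerate $\Q$. Enumerate also the pairs $(m,\Psi)$, where $\Psi$ is a polynomial over $\Z$ in the mutual distances of $m$ ordered points. By Ramsey's theorem, for each $n$ there is an ordered counterexample with $n$ points, on which each of the first $n$ polynomials vanishes either for all increasing tuples or for none. Label its points by the first $n$ rational numbers, preserving the order.

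The distances between the points labelled $a$ and $b$, as $n$ varies, define an element $d_{ab}=d_{ba}\in F^*$. The following properties hold.

\begin{itemize}
\item[(i)] Each $H(d_{ab},d_{ac},d_{bc})$ is a square in $F$. For any four indices, $\Delta$ does not vanish and the polynomial of Theorem \ref{T.tetra} does.
\item[(ii)] A polynomial equation over $\Z$ in the $d_{a_ia_j}$ holds either for all tuples $a_1<\dots<a_m$ of rational numbers, or for none.
\end{itemize}

\begin{lem}\label{L.hom}
Let $\Sigma\subset\Q$ be finite, and let $I\subset\Q$ be an open interval disjoint from $\Sigma$. For $b\in I$ put $t_b=(d_{ab})_{a\in\Sigma}$. If an $F$-linear combination of $l$ given monomials vanishes at $t_b$ for $l$ values of $b\in I$, then it vanishes for all $b\in I$. The existence of a non-zero such combination depends only on the monomials and on the order type of $(\Sigma,I)$.
\end{lem}

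\begin{proof}
Evaluate the monomials at $t_b$, to get a vector in $F^l$. By (ii), applied to minors, the rank of $i$ such vectors with distinct indices depends only on $i$ and on the order type. For some $i\le l$ this rank is the same for $i$ and for $i+1$. Then any $i$ of the vectors span all of them, and both assertions follow.
\end{proof}

In particular the closure of $\{t_b: b\in I\}$ is a variety, and each of its proper closed subsets contains $t_b$ for only finitely many $b$.

\subsection{The distance is a rational function}

\begin{lem}\label{L.phi}
There are $\Sigma$ and $I$ as in Lemma \ref{L.hom}, and a rational function $\varphi$ over $F$, such that for all $a<b$ in $I$ the function $\varphi$ is regular at $(t_a,t_b)$ and $d_{ab}=\varphi(t_a,t_b)$.
\end{lem}

\begin{proof}
Let $F'$ be a non-principal ultrapower of $F$, indexed by the positive integers. For rational $a<0$, let $x_a\in F'$ be the class of $(d_{a1},d_{a2},\dots)$. By Lemma \ref{L.hom}, a polynomial relation over $F$ holds among some $x_a$ if and only if it holds among the corresponding $d_{ab}$, for every $b$ larger than the indices involved.

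Let $m$ be minimal such that a non-zero polynomial over $\Z$ vanishes at the distances of all increasing $m$-tuples. By (i), $m\le4$. View this polynomial as a polynomial in the distances to the last point. By minimality and (ii), its non-zero coefficients remain non-zero when evaluated at the first $m-1$ points. So any $m-1$ of the $x_a$ are algebraically dependent over $F$.

Thus some finite set of the $x_a$, say with $r$ elements, is a transcendence basis of $F(x_a:a<0)$ over $F$. By the last assertion of Lemma \ref{L.hom}, any $r+1$ of the $x_a$ satisfy a relation of bounded degree. By Lemma \ref{L.M} and Corollary \ref{C.finite}, the field $\overline F(x_a:a<0)$ is finitely generated. As $F'$ and $\overline F$ are linearly disjoint over $F$, there are $a_1<\dots<a_n<0$ such that every $x_a$ lies in $F(x_{a_1},\dots,x_{a_n})$.

Put $I=(a_n,0)$ and $v_b=(d_{a_1b},\dots,d_{a_nb})$, and fix $a\in I$. We have found polynomials $P,Q$ over $F$ such that
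\begin{equation}\label{E.interp}
Q(v_b)\,d_{ab}=P(v_b)\qquad\text{for all } b>a,
\end{equation}
where the values $Q(v_b)$ are not all zero. Regard \eqref{E.interp} as a linear system in the $l$ coefficients of $P$ and $Q$. By Lemma \ref{L.hom} it is equivalent to its equations for $b=1,\dots,l$. By Cramer's rule, its solution space has a basis whose entries are polynomials over $\Z$ in the $d_{a_ic}$ and the $d_{ac}$, for $c=1,\dots,l$.

Replace $(P,Q)$ by a member of this basis for which the values $Q(v_b)$ are not all zero. Then $Q(v_b)=0$ for only finitely many $b>a$, so we can pick $b\in(a,0)$ with $Q(v_b)\ne0$. This inequation and the equation \eqref{E.interp} are now polynomial conditions over $\Z$ on the distances of
\[
a_1<\dots<a_n<a<b<1<\dots<l .
\]
By (ii) they hold for all $a<b$ in $I$. So we may take $\Sigma=\{a_1,\dots,a_n,1,\dots,l\}$ and $\varphi=P/Q$.
\end{proof}

{\bf End of the proof of Proposition \ref{P.four}.} Let $X$ be the closure of the points $t_b$, $b\in I$. It has positive dimension: otherwise all $d_{ab}$ with $a,b\in I$ would be equal, and $3$ would be a square by (i). Define $\HH\in F(X^3)$ by the formula of Proposition \ref{P.curve}. We first arrange that $\HH$ is a square. There is nothing to do if $\HH=0$.

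Otherwise apply Corollary \ref{C.square} to the points with indices in three successive subintervals of $I$. We get
\[
\HH=g^2f_1(s)f_2(t)f_3(u).
\]
Take two indices $b,b'$ outside a suitable finite set. Complete them to increasing triples $(b,c,c')$ and $(b',c,c')$ at which all these functions are regular and non-zero. By (i), $f_1(t_b)$ and $f_1(t_{b'})$ have the same class modulo squares. The same argument applies to $f_2$ and $f_3$, with $b,b'$ in the second or third position. The product of the three classes is trivial. So, after multiplying $g$ and the $f_i$ by constants, the values $f_i(t_b)$ are squares for all but finitely many $b$.

These points $t_b$ therefore lift to $F$-points of the cover of $X$ given by the square roots of $f_1,f_2,f_3$. Replace $X$ by a component of this cover containing infinitely many of the lifts. It dominates $X$, so these lifts are dense in it, and now $\HH$ is a square in $F(X^3)$.

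Choose four indices whose points are smooth on $X$. By Bertini's theorem \cite{AK}, these points lie on a smooth geometrically irreducible curve $C\subset X$ defined over $F$. The function $\varphi$ is regular and non-zero at their increasing pairs. Hence $\HH$ and its square root are regular at their increasing triples. So Proposition \ref{P.curve} applies to the restriction of $\varphi$ to $C\times C$. It gives $\Delta=0$ for our four indices, contrary to (i).\qed

\medskip

We now prove Theorem \ref{T.main}. Let $\beta$ be as in (U). By Proposition \ref{P.four} and Ramsey's theorem, a sufficiently large Heronian set $S$ has a subset $S_0$ of $\beta+10$ points, any four of which lie on a line or a circle. Three points determine such a curve, so $S_0$ lies on one line or circle $\Gamma$.

In each case we shall attach distinct rational parameters $z$ to the points of $S_0$, with at most one exception. Call a real quadratic polynomial without real roots \emph{good} if its values at these parameters, with at most one exception, are squares of rational numbers. A good polynomial has rational coefficients. Three pairwise non-proportional good polynomials would give a curve $y^2=q_1q_2q_3$ of genus $2$ with more than $\beta$ rational points. Hence \emph{there are at most two good polynomials up to proportionality}. This way of using curves of genus $2$ comes from \cite{SdZ,ABT}.

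\subsection{The collinear case}
Let $z$ be the abscissa on $\Gamma$, with origin in $S_0$. A point $P\in S$ at distance $h>0$ from $\Gamma$ gives a monic good polynomial $q_P(z)=(z-p)^2+h^2$, its squared distance to the point $z$. It suffices to show that no three points have the same polynomial $q$.

Points with the same $q$ lie on a sphere of radius $h$. Suppose that two of them are at distance $\delta<2h$. The isosceles triangles which they form with the points of $S_0$ have rational area, so $q-\delta^2/4$ is good. Hence at most one such $\delta$ occurs.

Three points with the same $q$ would then form a triangle with sides $\delta,\delta,\delta$, or a right triangle with sides $\delta,\delta,2h$. The first has irrational area, and the second cannot have rational sides. So at most four points of $S$ lie off $\Gamma$.

\subsection{The concyclic case}
Let $Q_\theta$ be the point of $\Gamma$ at central angle $2\theta$ from a fixed point of $S_0$. If $Q_\theta\in S_0$, then $\cos\theta$ and $\sin\theta$ are rational, by the inscribed angle theorem applied to a triangle in $S_0$. We take $z=\tan\theta$ as parameter. Then $1+z^2$ is good.

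We first show that $S$ lies in the plane of $\Gamma$. Let $P\in S$ be at distance $h>0$ from this plane, with projection $P_0$. Fix $Q'\in S_0$ different from $P_0$. The squared distance from $P$ to the line $Q'Q_\theta$ equals
\[
\frac{h^2(1+z^2)+\ell(z)^2}{1+z^2},
\]
where $\ell$ is a non-zero real polynomial of degree at most $1$. Since the triangles $PQ'Q_\theta$ have rational area, the numerator is good. It does not vanish at $z=\pm i$.

So the numerators attached to three choices of $Q'$ are proportional, and share a root $z_0\neq\pm i$. This root gives a non-real point $Q$ of $\Gamma$. The three distinct lines $Q'Q$ are then tangent to the smooth complex conic $\|X-P_0\|^2=-h^2$. This is impossible, because at most two tangents pass through $Q$.

Finally, for $P\in S\setminus\Gamma$ the polynomial $q_P=(1+z^2)\|P-Q_\theta\|^2$ is good. It is proportional to $1+z^2$ only if $P$ is the center of $\Gamma$. If $q_P$ and $q_{P'}$ are proportional and $P\ne P'$, then $\Gamma$ is a circle of Apollonius for $P$ and $P'$, so these points are inverse with respect to $\Gamma$. Hence at most three points of $S$ lie off $\Gamma$. This completes the proof of Theorem \ref{T.main}.\qed

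\end{document}
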